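\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\lt}{\mathfrak l}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}

\title{Intertwining, boundary local time and the shape of a convex drum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We observe a reflected Brownian motion in a bounded domain of $\R^n$ and record only the times at which it touches the boundary. We show that, for $n\le5$, the law of this random set determines any convex domain up to congruence among all bounded Lipschitz domains. A single realization suffices. No smoothness or genericity is assumed, and convexity may be replaced by uniqueness of the largest inscribed ball. The bound on the dimension is sharp: for every $n\ge6$ there are non-congruent, strictly convex, real-analytic domains whose boundary local times have the same law. Convex polytopes, in contrast, are determined in every dimension. The proof starts from the fact that two domains have the same law of boundary visits if and only if one mass preserving operator intertwines both their Dirichlet and their Neumann semigroups.
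\end{abstract}
\maketitle

\section{Introduction}

Kac \cite{Kac} asked whether the eigenvalues of the Laplacian determine a Euclidean domain. Gordon, Webb and Wolpert \cite{GWW} showed that they do not. In terms of operators, the heat semigroups of two non-congruent domains may satisfy
\[
P^{(2)}_t\Lambda=\Lambda P^{(1)}_t
\]
with $\Lambda$ unitary. Congruence does follow if $\Lambda$ is an order isomorphism, by a theorem of Arendt \cite{Arendt}, or a disjointness preserving unitary \cite{AK}. Arendt, ter Elst and Kennedy \cite{AEK} drew attention to the role of the boundary condition. For a standard pair of isospectral polygons, they proved that no invertible transplantation of the constituent triangles intertwines the Dirichlet and the Neumann Laplacians at once. Belishev \cite{Bel} recovered a generic class of smooth manifolds with boundary, which roughly speaking have no symmetry, from the unitary class of the minimal Laplacian.

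In dimension one there is a complete answer of a probabilistic nature. By Krein's theory of strings, a reflected diffusion in natural scale is determined by the law of its local time at the boundary, see \cite{KW}. Patie, Savov and Zhao \cite{PSZ} connected the two subjects. For Markov processes with a regular boundary \emph{point}, they showed that a mass preserving intertwining of the killed semigroups extends to the reflected ones, and forces the inverse local times to have the same law. Their work leads to a question which combines those of Kac and Krein.

\begin{quote}
\emph{Does the law of the boundary local time of reflected Brownian motion determine a domain of $\R^n$?}
\end{quote}

The observer is told when the particle hits the wall, but never where. We answer the question for convex domains: yes if $n\le5$, and no if $n\ge6$. The positive answer needs only the set of hitting times. It also covers every Lipschitz domain with a unique largest inscribed ball, whatever its topology.

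Related observation schemes have been studied for return times of random walks on graphs \cite{BKLRT}, and in scenery reconstruction on a known space, such as the torus in \cite{Gross}. The work closest to ours in method is \cite{Bel}, from which we borrow the recovery of distance functions by waves. Here the data see only the part of $\mathrm L^2$ generated by the constants, and symmetric domains, which \cite{Bel} excludes, are the main difficulty. We show that any ambiguity in the data is carried by a decomposition of $\R^n$ into equidistant sets. For $n\le5$ this decomposition comes from a group action, and the ambiguity can be removed. In $\R^6$, Cartan's isoparametric family with four principal curvatures produces a counterexample.

After the preliminaries below, Section 2 states the results. Section 3 proves the uniqueness theorem and its corollaries, and Section 4 contains the examples.

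\subsection{Preliminaries}
A \emph{domain} is a bounded connected open set $\Omega\subset\R^n$, $n\ge2$, with Lipschitz boundary. We write $\sigma$ for the surface measure and $\nu$ for the outer normal. The space $\mathrm L^2(\Omega)$ is taken with respect to the uniform probability measure. For $\beta\ge0$, let $P^\beta$ be the semigroup generated by $\Delta$ with the Robin condition $\partial_\nu u+\beta u=0$, defined through its form on $\mathrm H^1(\Omega)$. Thus $P=P^0$ is the Neumann semigroup. By monotone convergence of forms, $P^\beta_t$ tends strongly to the Dirichlet semigroup $P^\dag_t$ as $\beta\to\infty$.

Let $X$ be the reflected Brownian motion in $\overline\Omega$ with semigroup $P$. It has a transition density from every starting point \cite{BH}. Unless stated otherwise, $X_0$ is uniformly distributed. The \emph{boundary local time} $\lt$ is the continuous additive functional whose Revuz measure, relative to Lebesgue measure, is $\sigma$. The \emph{visiting set} is
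\[
Z=\{t\ge0;\ X_t\in\partial\Omega\}.
\]
The Markov property gives, for $0=t_0<\dots<t_N$,
\begin{equation}\label{eq:FK}
\mathbb E\Big[e^{-\sum_j\beta_j(\lt_{t_j}-\lt_{t_{j-1}})}\Big]
=\big\langle P^{\beta_1}_{t_1-t_0}\cdots P^{\beta_N}_{t_N-t_{N-1}}\one,\one\big\rangle,
\end{equation}
and, for $0\le s_1<t_1<\dots<s_N<t_N$,
\begin{equation}\label{eq:avoid}
\mathbb P\Big(Z\cap\bigcup_j[s_j,t_j]=\emptyset\Big)
=\big\langle P^\dag_{t_1-s_1}P_{s_2-t_1}P^\dag_{t_2-s_2}\cdots P^\dag_{t_N-s_N}\one,\one\big\rangle .
\end{equation}
These quantities determine the laws of the process $\lt$ and of the random closed set $Z$, respectively.

An \emph{incentre} of $\Omega$ is a maximum point of $d(x)=\operatorname{dist}(x,\partial\Omega)$ on $\Omega$. A \emph{corner} is a point $z\in\overline\Omega$ such that every $\mathrm C^1$ curve $\gamma:(-1,1)\to\overline\Omega$ with $\gamma(0)=z$ has $\gamma'(0)=0$. As in \cite{PSZ}, an operator $\Lambda$ is \emph{mass preserving} if $\Lambda\one=\one$.

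\section{Statements of main results}

\subsection{Intertwining relations and boundary local time}

\begin{theorem}\label{thm}
For two domains $\Omega_1,\Omega_2\subset\R^n$, consider the following statements.
\begin{enumerate}
\item\label{i1} $\Omega_1$ and $\Omega_2$ are congruent.
\item\label{i2} Their boundary local times have the same law, as processes.
\item\label{i3} Their visiting sets have the same law.
\item\label{i4} There is a bounded operator $\Lambda:\mathrm L^2(\Omega_1)\to\mathrm L^2(\Omega_2)$, with $\Lambda$ and $\Lambda^*$ mass preserving, which intertwines both the Dirichlet semigroups and the Neumann semigroups.
\end{enumerate}
Then $\eqref{i1}\Rightarrow\eqref{i2}\Rightarrow\eqref{i3}\Leftrightarrow\eqref{i4}$. All four statements are equivalent if $\Omega_1$ satisfies
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\text{the incentres of $\Omega_1$ form a convex set, and}\\
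\text{either $n\le5$ or the corners of $\Omega_1$ affinely span $\R^n$.}
\end{gathered}
\end{equation}
\end{theorem}

On a convex domain $d$ is concave. Hence \eqref{H} holds for every convex domain when $n\le5$, and for every convex polytope in any dimension. For $n\le 5$ it also holds for every domain with a unique incentre. Nothing is required of $\Omega_2$. The restriction on the dimension cannot be relaxed.

\begin{theorem}\label{thm:six}
For every $n\ge6$ there are two non-congruent, strictly convex domains in $\R^n$, with real-analytic boundaries and arbitrarily close to a ball, whose boundary local times have the same law.
\end{theorem}

\begin{remark}
We do not know whether the condition on the incentres can be dropped for $n\le5$. Note also that our data are not the Dirichlet eigenvalues, so Kac's original question for convex planar domains is not addressed.
\end{remark}

\subsection{Observation of a single path}

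\begin{corollary}\label{cor:path}
Let $\Omega_1$ satisfy \eqref{H}. There is a measurable family $\mathcal A$ of closed subsets of $[0,\infty)$ with the following property. For every domain $\Omega\subset\R^n$ and every starting point, $\mathbb P(Z\in\mathcal A)$ equals $1$ if $\Omega$ is congruent to $\Omega_1$, and equals $0$ otherwise.
\end{corollary}

\subsection{Intertwining two boundary conditions}
In the next statement no positivity, unitarity or special form is imposed on the operator.

\begin{corollary}\label{cor:robin}
Let $\Omega_1$ satisfy \eqref{H}. Suppose that a bounded injective operator $\mathrm L^2(\Omega_1)\to\mathrm L^2(\Omega_2)$ intertwines both the Dirichlet and the Neumann semigroups, or intertwines the Robin semigroups for two distinct values of $\beta\ge0$. Then $\Omega_1$ and $\Omega_2$ are congruent.
\end{corollary}

\section{Proof of Theorem \ref{thm} and its corollaries}

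\subsection{Proof of $\eqref{i1}\Rightarrow\eqref{i2}\Rightarrow\eqref{i3}\Leftrightarrow\eqref{i4}$}
The first implication is clear. The second follows because \eqref{eq:avoid} is obtained from \eqref{eq:FK} by setting some of the $\beta_j$ to $0$ and letting the others tend to infinity.

Let $w$ be a word in the symbols $P_t,P_t^\dag$, $t>0$, and let $w_i$ be the corresponding operator on $\mathrm L^2(\Omega_i)$. Since $P_t\one=\one$, formula \eqref{eq:avoid} shows that \eqref{i3} is equivalent to
\[
\langle w_1\one,\one\rangle=\langle w_2\one,\one\rangle\quad\text{for all words }w.
\]
This follows at once from \eqref{i4}. Conversely, suppose that it holds. As the semigroups are self-adjoint, $w_1\one\mapsto w_2\one$ extends to a unitary map between the closed spans of these vectors. The spans reduce the semigroups, so the extension of this map by zero satisfies \eqref{i4}.

\subsection{Proof of $\eqref{i4}\Rightarrow\eqref{i1}$}
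Assume \eqref{H} and \eqref{i4}. Taking the real part, we may suppose that $\Lambda$ preserves real functions. Both $\Lambda$ and $\Lambda^*$ intertwine all functions of the Dirichlet Laplacians, and all functions of the Neumann Laplacians. In particular they preserve $\mathrm H^1_0$ and $\mathrm H^1$, and
\begin{equation}\label{eq:form}
\langle\nabla\Lambda u,\nabla v\rangle=\langle\nabla u,\nabla\Lambda^*v\rangle,
\qquad u\in\mathrm H^1(\Omega_1),\ v\in\mathrm H^1(\Omega_2).
\end{equation}
Taking $v\in\mathrm H^1_0$ gives $\Delta\Lambda p=\Lambda\Delta p$ for each polynomial $p$. Thus $\Lambda p$ is polyharmonic, and hence real-analytic in $\Omega_2$.

\subsubsection{Linked functions}
We regard a pair $A=(A_1,A_2)$ of sets, or $\varphi=(\varphi_1,\varphi_2)$ of functions, as one object on the disjoint union of the two \emph{sides} $\Omega_1$ and $\Omega_2$. A measurable set $A$ is \emph{linked} if $\Lambda\one_{A_1}=\one_{A_2}\Lambda$, the indicators acting by multiplication. Linked sets form a $\sigma$-field, and a function is \emph{linked} if it is measurable for this $\sigma$-field. For bounded real $\varphi$ this is equivalent to $\Lambda\varphi_1=\varphi_2\Lambda$. Since $\Lambda$ and $\Lambda^*$ are mass preserving, a linked set has the same probability on both sides. Therefore
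\begin{equation}\label{eq:star}
\text{an open linked set which is empty on one side is empty on the other.}
\end{equation}

We write $d_G$ for the distance to a set $G$, measured along paths in the domain. Besides finite propagation speed, we use the Holmgren--John theorem \cite{John,KKL}: a solution of the wave equation in $(-r,r)\times U$, with $U\subset\R^n$ open and connected, which vanishes on $(-r,r)\times G$ for an open set $G\subset U$, vanishes wherever $|s|+d_G(x)<r$. The following lemma is the basic device of the boundary control method, compare \cite{Bel}.

\begin{lemma}\label{lem:dist}
The function $d$ is linked. If $G$ is open, non-empty and linked, then $d_G$ is linked. So is $d_K$, if $K\neq\emptyset$ is the zero set of a continuous linked function $\varphi\ge0$ such that $\{\varphi\le\varepsilon\}$ is compact for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
Let $C_s$ and $C^\dag_s$ denote $\cos(s\sqrt{-\Delta})$ with Neumann and Dirichlet conditions. We claim that, on each side,
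\begin{align*}
\{f;\ C_sf=C_s^\dag f\text{ for }|s|<r\}&=\mathrm L^2(\{d\ge r\}),\\
\{f;\ \one_GC_s^\dag f=0\text{ for }|s|<r\}&=\mathrm L^2(\{d_G\ge r\}).
\end{align*}
Finite propagation speed gives both inclusions $\supset$, and the Holmgren--John theorem gives $\subset$ in the second line. For the first line, mollify $C_sf$ in $s$ at scale $\varepsilon$. For $|s|<r-\varepsilon$ the result lies in the domains of both Laplacians, so its extension by zero solves the wave equation in $\R^n$. It vanishes outside $\overline\Omega_i$, and hence on $\{d<r-\varepsilon\}$ at time $0$. Letting $\varepsilon\to0$ proves the claim.

Both $\Lambda$ and $\Lambda^*$ respect the subspaces on the left, so $\Lambda$ intertwines the orthogonal projections onto them. This proves the first two assertions. Finally, $d_K=\lim_{\varepsilon\to0}d_{\{\varphi<\varepsilon\}}$, and $K$ meets both sides by \eqref{eq:star}.
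\end{proof}

Distance functions see only minimizing rays. The next lemma, based on an elementary form of Egorov's theorem, follows rays through their focal points.

\begin{lemma}\label{lem:ray}
Let $\varphi$ be continuous and linked. Let $\psi$ be real, linked, $\mathrm C^1$ and compactly supported, and suppose that all segments $[x,x+\nabla\psi(x)]$ stay in the domains. Then $x\mapsto\varphi(x+\nabla\psi(x))$ is linked.
\end{lemma}

\begin{proof}
We may take $\varphi$ bounded. On $\mathrm L^2(\R^n)$ put $S_\lambda(t)=e^{it\Delta/2\lambda}e^{i\lambda\psi}$. Then
\[
S_\lambda(t)^*e^{i\xi\cdot x}S_\lambda(t)f(x)
=e^{i\xi\cdot x+it|\xi|^2/2\lambda}\,e^{i\lambda(\psi(x+t\xi/\lambda)-\psi(x))}f(x+t\xi/\lambda).
\]
By Fourier inversion, as $\lambda\to\infty$,
\begin{equation}\label{eq:egorov}
S_\lambda(t)^*gS_\lambda(t)\longrightarrow g(x+t\nabla\psi(x))\quad\text{strongly}
\end{equation}
for Schwartz functions $g$. By approximation and unitarity, this holds for all bounded continuous $g$.

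Let $S^\dag_\lambda(t)$ be defined in the same way with the Dirichlet Laplacian. Given $f\in\mathrm C_c^\infty(\Omega_i)$, choose $\chi\in\mathrm C_c^\infty(\Omega_i)$ equal to $1$ near all the segments issued from the support of $f$. With $u=S_\lambda(t)f$, the function $\chi u$ solves the Dirichlet Schr\"odinger equation up to the source $(2\lambda)^{-1}(2\nabla\chi\cdot\nabla u+u\Delta\chi)$. Since
\[
\lambda^{-1}\nabla u=S_\lambda(t)(if\nabla\psi+\lambda^{-1}\nabla f),
\]
this source is bounded in $\mathrm L^2$, and by \eqref{eq:egorov} it tends to $0$ for each $t\in[0,1]$. Duhamel's formula yields $S_\lambda^\dag(1)f-\chi S_\lambda(1)f\to0$. Hence $S^\dag_\lambda(1)^*\varphi S^\dag_\lambda(1)$ converges weakly to multiplication by $\varphi(x+\nabla\psi(x))$. These operators are intertwined by $\Lambda$, and so are their limits.
\end{proof}

\subsubsection{Extension to the whole space}

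\begin{lemma}\label{lem:centre}
There are points $a_i\in\Omega_i$ such that the distance to $(\{a_1\},\{a_2\})$ is linked.
\end{lemma}

\begin{proof}
By \eqref{eq:star}, $\max d$ is the same on both sides. Fix $0<\delta<\frac1{10}\max d$. Call a compact set $K$ of incentres \emph{admissible} if it meets both sides, $d_K$ is linked and $K_1$ is convex. The set of all incentres is admissible, by \eqref{H} and Lemma \ref{lem:dist}. We show that if $K$ is admissible and $K_1$ is not a point, then $\dim K_1$ can be lowered.

By convexity, on side $1$ we have
\[
d_{\{d_K>\delta\}}=\delta-d_K\quad\text{on }\{0<d_K<\delta\}.
\]
By \eqref{eq:star} this also holds on side $2$. So for each $x$ in this set there is $x'$ with $d_K(x')\ge\delta$ and $|x'-x|=\delta-d_K(x)$. Any point $\hat x$ of $K$ nearest to $x$ satisfies $|x'-\hat x|\ge|x'-x|+|x-\hat x|$, which determines $\hat x$ uniquely. Hence $d_K^2$ is $\mathrm C^1$ on $\{d_K<\delta\}$ on both sides, with gradient $2(x-\hat x)$.

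Take a smooth function $0\le\eta\le1$ on $[0,\infty)$, equal to $1$ on $[0,\frac12]$, supported in $[0,1)$ and with $|\eta'|\le4$. Lemma \ref{lem:ray}, applied to $\psi=-d_K^2\,\eta(d_K/\delta)$, shows that the open set
\[
G=\{x;\ d_K(2\hat x-x)<d_K(x)<\delta/2\}
\]
is linked. On side $1$, a point with $d_K(x)<\delta/2$ lies in $G$ exactly when $x-\hat x$ is not orthogonal to the affine hull of $K_1$. Consequently, if $K'=\{d_K+d_G=0\}$, then $K_1'$ is the relative boundary of $K_1$. The function $d_{K'}$ is linked, and by \eqref{eq:star} its maximum $M$ over $K$ is the same on both sides. Put $K''=\{d_K+|M-d_{K'}|=0\}$. Then $K_1''$ is the set of incentres of $K_1$ within its affine hull, which is convex and of lower dimension. So $K''$ is admissible.

We thus reach an admissible $K$ with $K_1=\{a_1\}$. The function $u=\Lambda|x-a_1|^2$ is analytic, satisfies $\Delta u=2n$, and equals $d_K^2$ near $K_2$. Let $a_2\in K_2$. Near $a_2$ we have $0\le u\le|x-a_2|^2$, so $\nabla^2u(a_2)\le2I$, and the trace forces equality. Hence $a_2$ is isolated in $K_2$, and $u=|x-a_2|^2$ near $a_2$. By analyticity this holds throughout $\Omega_2$, so $K_2=\{a_2\}$.
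\end{proof}

We translate the domains so that $a_1=a_2=0$. Small balls about $0$ are linked, so $|\Omega_1|=|\Omega_2|$.

Let $p$ be a homogeneous harmonic polynomial of degree $l$. Then $\Lambda p$ is harmonic, and $\Lambda(|x|^{2j}p)=|x|^{2j}\Lambda p$ near $0$, hence on $\Omega_2$ by analyticity. Applying $\Lambda$ to the identity $\Delta(|x|^2p)=(2n+4l)p$ gives $x\cdot\nabla\Lambda p=l\Lambda p$. So $\Lambda p$ is again a homogeneous harmonic polynomial of degree $l$. The same applies to $\Lambda^*$.

Restricting to a small ball, we see that these two actions on spherical harmonics define a bounded operator $\Lambda_0$ on $\mathrm L^2(S^{n-1})$ and its adjoint. \emph{From now on, $\Lambda$ denotes the operator on $\mathrm L^2(\R^n)$, or on $\mathrm L^2_{\rm loc}(\R^n)$, which acts by $\Lambda_0$ in the angular variable.} It commutes with $\Delta$ and with radial functions, and it maps polynomials to polynomials. On polynomials, $\Lambda$ and $\Lambda^*$ agree with the former operators. Hence, for all polynomials $f,f'$,
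\begin{equation}\label{eq:two}
\int_{\Omega_2}(\Lambda f)f'=\int_{\Omega_1}f\,\Lambda^*f',
\qquad
\int_{\Omega_2}\nabla\Lambda f\cdot\nabla f'=\int_{\Omega_1}\nabla f\cdot\nabla\Lambda^*f'.
\end{equation}

The two sides are now two copies of $\R^n$, and the word linked refers to the new operator. The function $|x|$ is linked. So is the set $(\Omega_1,\Omega_2)$, by the first identity in \eqref{eq:two} and the density of polynomials on a large ball. Property \eqref{eq:star} persists, since $\Lambda$ and $\Lambda^*$ fix the indicators of centred balls. Using the free propagators in the proofs, we see that the last two assertions of Lemma \ref{lem:dist} remain valid, and that Lemma \ref{lem:ray} holds for every real linked $\mathrm C^1$ function $\psi$.

\subsubsection{The associated submetry}
Let $\C$ be the algebra of real continuous linked functions on $\R^n\sqcup\R^n$. Two points belong to the same \emph{class} if no function of $\C$ separates them. By the Stone--Weierstrass theorem, $\C$ consists of all continuous functions which are constant on classes.

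Each class $F$ is cut out by countably many functions of $\C$, one of which is $|x|$. It is therefore the zero set of a non-negative function of $\C$ with compact sublevel sets. So $F$ is compact, meets both sides, and $d_F\in\C$. The constant value of $d_F$ on a class $F'$ defines a metric on the set $Y$ of classes. For this metric, both quotient maps $\pi_i:\R^n\to Y$ are \emph{submetries}, that is, they map balls onto balls of the same radius.

We use the theorem of Kapovitch and Lytchak \cite[Theorem 1.2]{KL}. It states that the base $Y$ of a submetry from a Riemannian manifold has an open, convex, dense subset $Y_{\rm reg}$, which is a manifold with a Lipschitz Riemannian metric, and over which the submetry is a $\mathrm C^{1,1}$ Riemannian submersion. The set $Y_{\rm reg}$ and its $\mathrm C^{1,1}$ structure depend only on the metric space $Y$.

Put $k=\dim Y_{\rm reg}$ and $m=n-k$. Points and classes over $Y_{\rm reg}$ are called \emph{regular}. Regular points are dense, because the $\pi_i$ are open maps. A \emph{leaf} is a connected component of a regular class. It is a compact $\mathrm C^{1,1}$ manifold of dimension $m$.

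Let $\C^{1,1}$ be the set of $u\in\C$ with locally Lipschitz gradient. Lemma \ref{lem:ray} with $\psi=u-|x|^2/2$, followed by polarization, shows that for $u,u'\in\C^{1,1}$,
\begin{equation}\label{eq:grad}
\nabla u\text{ maps each class into a class},\qquad \nabla u\cdot\nabla u'\in\C .
\end{equation}
For each leaf $L$, cutting off coordinates of $Y_{\rm reg}$ gives functions $\varphi_1,\dots,\varphi_k\in\C^{1,1}$ whose gradients form a basis of the normal space at every point of $L$.

The next two lemmas are close to the results of Lytchak and Wilking \cite{LW} on smoothness and basic mean curvature of submetries. We give direct proofs of the statements that we need.

\begin{lemma}\label{lem:hess}
Let $\psi\in\C^{1,1}$, and let $x_0,x_1$ be points of a leaf $L$ at which $\nabla\psi$ and all the $\nabla\varphi_j$ are differentiable. Then $\nabla^2\psi(x_0)$ and $\nabla^2\psi(x_1)$ have the same eigenvalues, with multiplicities.
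\end{lemma}

\begin{proof}
We work on the side containing $L$. Let $E$ be the span of $\psi$, $|x|^2$ and the $\varphi_j$. Call $u\in E$ \emph{good} if $\nabla^2u(x_0)$ and $\nabla^2u(x_1)$ are invertible and $\nabla u(x_0)$ is a regular point.

\emph{Step 1: good functions are dense in $E$.} For $u$ outside a proper algebraic subset of $E$, the two Hessians and the compression of $\nabla^2u(x_0)$ to $T_{x_0}L$ are invertible. The continuous map $(y,a)\mapsto\nabla(u+\sum a_j\varphi_j)(y)$ on $L\times\R^k$ then has an invertible differential at $(x_0,0)$. By Brouwer's theorem it maps each neighbourhood of $(x_0,0)$ onto a neighbourhood of $\nabla u(x_0)$. So it takes a regular point as value at some $(y,a)$ with $a$ arbitrarily small. By \eqref{eq:grad}, its value at $(x_0,a)$ is a regular point too.

Now fix a good $u$ and put $\Phi=\nabla u$. Let $F$ and $F'$ be the classes of $x_0$ and $\Phi(x_0)$.

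\emph{Step 2: $\Phi:F\to F'$ has a Lipschitz inverse.} The injective map $\nabla^2u(x_0)$ sends $T_{x_0}F$ onto $T_{\Phi(x_0)}F'$, since both spaces have dimension $m$. The function $y\cdot\Phi(y)$ is constant on $F$, and $\Phi$ is normal to $F$. Differentiating, we find that $x_0$ is normal to $F'$ at $\Phi(x_0)$. So $x_0=\nabla u^*(\Phi(x_0))$ for some $u^*\in\C^{1,1}$. The function $|\nabla u^*(\Phi(y))-y|^2$ is constant on classes, by \eqref{eq:grad} and the formula
\[
y\cdot\nabla u^*(\Phi(y))=\frac{d}{dt}\Big|_{t=0}u^*\big(\nabla(u+t|\cdot|^2/2)(y)\big).
\]
Hence $\nabla u^*\circ\Phi$ is the identity on $F$. By symmetry, $\Phi\circ\nabla u^*$ is the identity on $F'$.

\emph{Step 3: there is $\varepsilon>0$ such that $\Phi(z)\ne\Phi(y)$ whenever $y\in L$ and $0<|z-y|\le\varepsilon$.} Otherwise, since $\Phi$ is injective on $F$, there are points $z_j$ with $\Phi(z_j)\in F'$ and $0<\delta_j=d_F(z_j)\to0$. Choose $z_j'$ in the class of $z_j$ with $|z_j'-x_0|=\delta_j$. Then $\Phi(z'_j)\in F'$. By Step 2, there is $y_j\in F$ with $\Phi(y_j)=\Phi(z_j')$ and $|y_j-x_0|=O(\delta_j)$. Differentiability at $x_0$ gives $\nabla^2u(x_0)(z_j'-y_j)=o(\delta_j)$. This contradicts $|z_j'-y_j|\ge\delta_j$.

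\emph{Step 4.} For $y\in L$, the function $f_y(w)=u(y+w)-\Phi(y)\cdot w$ has $0$ as its only critical point in $\{|w|\le\varepsilon\}$. This ball is thus an isolating neighbourhood for all the negative gradient flows of the $f_y$, which depend continuously on $y$. By the continuation property \cite{Conley}, the Conley index of $0$ is independent of $y\in L$. At $y=x_0$ and $y=x_1$, the linear homotopy from $f_y$ to its quadratic Taylor polynomial keeps $0$ uniformly isolated. So the index there is a sphere whose dimension is the number of negative eigenvalues of $\nabla^2u(y)$. These two numbers are therefore equal.

By Step 1, the same equality holds for every $u\in E$ whose two Hessians are invertible. Taking $u=\psi-s|x|^2/2$ and varying $s$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:smooth}
On each side there is an open union of leaves $O$, and an analytic submersion $w$ of $O$ onto a ball of $\R^k$, whose fibres are the leaves. Call smooth functions of $w$, and their gradients, \emph{basic}. Near any leaf of $O$, a basic function $\psi$ agrees with an element of $\C^{1,1}$. The eigenvalues of $\nabla^2\psi$, and those of the shape operator $S_{\nabla\psi}$, are constant on each leaf of $O$.
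\end{lemma}

\begin{proof}
Let $O$ be a component of the preimage of a small coordinate ball $B\subset Y_{\rm reg}$, with coordinates $\varphi_j$. It is a bundle over $B$ with connected fibres. On $O$ we have $\nabla\varphi_j\cdot\nabla\varphi_l=a^{jl}\circ\pi_i$, where $(a^{jl})$ is Lipschitz and positive definite. By Rademacher's theorem and Lemma \ref{lem:hess}, $\Delta\varphi_j=b^j\circ\pi_i$ a.e., with $b^j$ bounded and measurable.

By $\mathrm W^{2,p}$ theory \cite[Chapter 9]{GT} and scaling, the solutions of $\sum a^{jl}\partial_j\partial_lh+\sum b^j\partial_jh=0$ on a sufficiently small ball, with the coordinates as boundary values, form a $\mathrm C^1$ coordinate system. Their lifts $w_1,\dots,w_k$ are harmonic, hence analytic. Composing the lifts with a local $\mathrm C^{1,1}$ section of $\pi_i$ shows that the new coordinates are $\mathrm C^{1,1}$. After shrinking $O$, this gives the first two assertions, and Lemma \ref{lem:hess} gives the one on $\nabla^2\psi$.

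Finally, apply that assertion to $\psi+c|w-w(L)|^2$ and let $c\to\infty$. The eigenvalues which stay bounded converge to those of the compression of $\nabla^2\psi$ to $TL$, which is $-S_{\nabla\psi}$.
\end{proof}

\subsubsection{Homogeneity}
We shall meet the following groups. For each of them, $\R^n/G$ is a chamber in a flat section $\R^k$, with coordinates $z_j$ or polar coordinates $(r,\theta)$. We record the potential $V=\rho^{-1}\Delta\rho$ on the quotient, where $\rho^2$ is the volume of the orbits.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
G\text{ and its action}&m&\rho^2\text{ up to a constant}&V\\ \hline
\text{trivial}&0&1&0\\
\SO(m+1)\text{ on }\R^{m+1}\oplus\R^{n-m-1}&1,\dots,4&z_1^m&m(m-2)/(4z_1^2)\\
\SO(2)^2\text{ on }\R^2\oplus\R^2\oplus\R^{n-4}&2&z_1z_2&-1/(4z_1^2)-1/(4z_2^2)\\
\SO(2)\times\SO(3)\text{ on }\R^2\oplus\R^3&3&z_1z_2^2&-1/(4z_1^2)\\
\SO(3)\text{ irreducible on }\R^5&3&r^3\sin3\theta&-9/(4r^2\sin^23\theta)
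\end{array}
\]
We also need the circles $T_{p,q}$ acting on $\mathbb C^2\oplus\R^{n-4}$ with coprime weights $p\ge q\ge1$. Homogeneity of low-dimensional Riemannian foliations of spheres is due to Gromoll and Grove \cite{GG}, and to Radeschi \cite{Rad} in the singular case. As we have smoothness only on $O$, we argue directly.

\begin{lemma}\label{lem:group}
On side $i$ there is a group $G_i\subset\SO(n)$, conjugate to one in the table or to some $T_{p,q}$, whose principal orbits have dimension $m$ and which leaves every function of $\C$ invariant.
\end{lemma}

\begin{proof}
Let $L\subset O$ be a leaf. Any $z\in\R^n$ is normal to $L$ at a maximum point $y$ of the function $y\mapsto z\cdot y$ on $L$. So $z=\nabla\psi(y)$ for some basic $\psi$. Suppose that $L$ is an orbit of a group $G$, and that basic fields are $G$-equivariant along $L$. Then $gz=\nabla\psi(gy)$ lies in the class of $z$, by \eqref{eq:grad}. So all orbits lie in classes, and the principal ones have dimension $m$. It thus suffices to find such a group for one leaf.

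\emph{Case 1: the corners of $\Omega_1$ affinely span $\R^n$.} Work on side $1$, and let $z=\nabla\psi(y)$ be a corner. Since the distance to $(\Omega_1,\Omega_2)$ belongs to $\C$, we have $\nabla\psi(L)\subset\overline\Omega_1$. Hence $\nabla^2\psi(y)$ vanishes on $T_yL$. Subtracting from $\psi$ a quadratic form in $w-w(L)$, we may assume that $\nabla^2\psi(y)=0$. By Lemma \ref{lem:smooth}, $\nabla^2\psi=0$ on all of $L$. So $\nabla\psi\equiv z$ on $L$, and $z$ is normal to $L$ everywhere. As the corners span $\R^n$, we get $m=0$, and the trivial group works on both sides.

From now on $n\le5$. Each leaf lies in a sphere about $0$, so the cases $m=0$ and $m=n-1$ are clear.

\emph{Case 2: $m=1$.} Let $\xi$ be a smooth field on $O$, tangent to the leaves, whose norm is the length of the leaf. The local flow of a basic field $\nabla\psi$ maps leaves onto leaves. It multiplies their length element by a factor which is constant on each leaf, because $S_{\nabla\psi}$ is constant there. Hence $[\xi,\nabla\psi]=0$. All inner products among $\xi$ and the basic fields are constant on leaves, so $\xi$ is a Killing field. It preserves $|x|$ and its flow is periodic. It therefore generates a circle subgroup of $\SO(n)$ with the required properties.

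\emph{Case 3: $m=n-2\ge2$.} Now $L$ is a compact hypersurface with constant principal curvatures in a sphere of dimension $3$ or $4$. By Cartan's classification, see \cite{Cartan} and \cite[Chapter 3]{CR}, it is a round sphere, a product of two round spheres, or a principal orbit of the irreducible action of $\SO(3)$ on $\R^5$. Along $L$, basic fields are constant combinations of the position vector and the unit normal, so they are equivariant.

\emph{Case 4: $m=2$ and $n=5$.} We scale so that $L\subset S^4$. Any two great $2$-spheres in $S^4$ meet, so we may choose $L$ not totally geodesic. Let $v_1,v_2$ be basic fields which form an orthonormal frame of the normal bundle of $L$ in $S^4$, and let $\omega=dv_1\cdot v_2$ be its connection form. The traces of $S_{v_a}$ and of $S_{v_a}S_{v_b}$ are constant. As $L$ is a surface, the norm of $[S_{v_1},S_{v_2}]$ is then constant. By the Ricci equation, $d\omega$ is a constant multiple of the area form, and Stokes' theorem shows that the constant is zero. So the shape operators commute.

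Consequently the second fundamental form is $\mathrm{II}(e_a,e_b)=\delta_{ab}N_a$ in a suitable orthonormal tangent frame. The eigenvalues of $S_v$ are $N_1\cdot v$ and $N_2\cdot v$. So, by Lemma \ref{lem:smooth}, the $N_a$ have constant coordinates in the frame $(v_1,v_2)$.

If $N_1=N_2$, then $L$ is a round sphere. The non-zero field $N_1$ is parallel, so $\omega=0$. Thus basic fields are parallel, and hence equivariant under $\SO(3)$.

If $N_1\ne N_2$, then $L$ carries a line field. Its Gauss curvature $1+N_1\cdot N_2$ is constant, so it vanishes by the Gauss--Bonnet theorem. The Codazzi equation reads
\[
\nabla^\perp_{e_2}N_1=(\nabla_{e_1}e_1\cdot e_2)(N_1-N_2).
\]
The left side is orthogonal to $N_1$, whereas $(N_1-N_2)\cdot N_1=|N_1|^2+1$. So both sides vanish, and the same holds with the indices exchanged. Hence the frame $(e_1,e_2)$ is parallel and $\omega=0$. Put $\eta_a=N_a-x$, so that $\eta_1\cdot\eta_2=0$. The Euclidean derivatives are
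\[
D_{e_a}e_b=\delta_{ab}\eta_a,\qquad D_{e_a}\eta_b=-\delta_{ab}|\eta_a|^2e_a .
\]
So the two orthogonal planes $\operatorname{span}(e_a,\eta_a)$ are fixed, and $x+\sum_a\eta_a/|\eta_a|^2$ is a constant vector orthogonal to both. Thus $L$ is an orbit of $\SO(2)^2$, and the basic fields, being parallel, are equivariant.
\end{proof}

\subsubsection{The form of the intertwining operator}
Let $\phi_i$ be the distance to $\R^n\setminus\overline\Omega_i$. Then $\phi\in\C$, so $\Omega_i=\{\phi_i>0\}$ is $G_i$-invariant. Let $\Pi_i$ be the average over $G_i$, and replace $\Lambda$ by $\Pi_2\Lambda\Pi_1$. The new operator still preserves polynomials, fixes $\one$, commutes with $\Delta$, intertwines the functions of $\C$, and satisfies \eqref{eq:two}.

A leaf which meets a principal orbit equals that orbit, and the union of the principal orbits is open and dense. So there is a ball $B\subset Y_{\rm reg}$ over which all leaves, on both sides, are principal orbits. The quotient by $G_i$ of each of the finitely many components of $\pi_i^{-1}(B)$ is a smooth Riemannian manifold isometric to $B$. On invariant functions on such a component, $f\mapsto\rho f$ is unitary onto $\mathrm L^2(B)$ and turns $\Delta$ into $\Delta_B-V$, where $V=\rho^{-1}\Delta_B\rho$.

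In this representation $\Lambda$ commutes with $\mathrm L^\infty(B)$, so it is multiplication by a matrix function $c$. This function is smooth by elliptic regularity. For test functions $v$ we have
\[
(\Delta_B-V_2)(cv)=c(\Delta_B-V_1)v,
\]
where the $V_i$ are diagonal matrices. Hence $c$ is constant and $V_2c=cV_1$. Fix one component $O_2$ on side $2$. For every $G_1$-invariant polynomial $f$ we obtain
\begin{equation}\label{eq:local}
\rho_2\,\Lambda f=\sum_jc_j\,(\rho_1f)\circ\iota_j\quad\text{on }O_2/G_2 .
\end{equation}
Here the $c_j$ are non-zero constants. The $\iota_j$ are isometries of $O_2/G_2$ onto disjoint open subsets of $\R^n/G_1$, and they preserve $|x|$ and $V$. The sum is not empty, since $\Lambda\one=\one$.

\begin{lemma}\label{lem:lift}
The groups $G_1$ and $G_2$ are conjugate in $\OO(n)$, so we may move $\Omega_2$ to make them equal to one group $G$. Unless $G=\SO(3)$ acts on $\R^3\oplus\R^{n-3}$ with $n\in\{4,5\}$, each $\iota_j$ is induced by some $g_j\in\OO(n)$ which normalizes $G$.
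\end{lemma}

\begin{proof}
The quotient by $T_{p,q}$ is the product of $\R^{n-4}$ with the cone over the surface of revolution $S^3/T_{p,q}$. Let $\theta$ be the arclength along a meridian, so that the two complex coordinates have moduli $\cos\theta$ and $\sin\theta$. By O'Neill's formula this surface has curvature $1+3/\mu^2$, where
\[
\mu=\frac pq\cos^2\theta+\frac qp\sin^2\theta,\qquad
|\nabla\mu|^2=4\Big(\frac pq+\frac qp\Big)\mu-4\mu^2-4 .
\]
The quotient is thus nowhere flat. So if one $G_i$ is of this type, then so is the other. In that case $\iota_j$ preserves the parallel fields, which span the factor $\R^{n-4}$, and it preserves $|x|$. It is therefore the product of an orthogonal map of $\R^{n-4}$ and the cone over a local isometry of the surfaces. The displayed identity shows that the weights agree. If $p>q$, the local isometry preserves $\mu$, hence $\theta$, so it is a rotation or a reflection of the angle of revolution. These are induced by diagonal unitary maps and complex conjugation. If $p=q$, the surface is a round sphere, all of whose isometries are induced by $\mathrm{SU}(2)$ and complex conjugation.

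Otherwise both groups are in the table. Since $\iota_j$ preserves $|z|$, it is the restriction of an orthogonal map of $\R^k$, which carries one potential to the other as a rational function. Entries with the same $m$ are distinguished by the sign of $V$ and the number of its polar hyperplanes. So the groups agree. Apart from the stated exception, $\iota_j$ permutes the reflecting hyperplanes of the section. Indeed, for $k\ge2$ these are the poles of $V$, together with the line orthogonal to the pole in the case of $\SO(2)\times\SO(3)$. Such a map is induced by orthogonal maps of the trivial summand, by the exchange of the two summands $\R^2$, or, in the irreducible case, by $\pm I$.
\end{proof}

Suppose first that we are not in the exceptional case. Then \eqref{eq:local} reads $\Lambda f=\sum_jc_jf\circ g_j$ on $O_2$. Both sides are polynomials, so this holds on $\R^n$. By approximation it holds for all continuous invariant $f$. Applying it to $\phi_1f$ gives
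\begin{equation}\label{eq:sep}
\sum_jc_j\,(\phi_1\circ g_j-\phi_2)\,f\circ g_j=0 .
\end{equation}
Invariant polynomials separate orbits, and the orbits of the points $g_jx$ are distinct for $x\in O_2$. So these orbits are distinct for all $x$ outside a proper algebraic set. Since $f$ is arbitrary, we get $\phi_1\circ g_j=\phi_2$. Thus $g_j\Omega_2=\Omega_1$.

\subsubsection{The exceptional case}
Let $G=\SO(3)$ act on $\R^3\oplus\R^{n-3}$. Here $V=0$, so the potential does not locate the axis of rotation. We locate it by means of the Neumann condition, that is, the second identity in \eqref{eq:two}.

Fix a unit vector $e\in\R^3$ and the section $\R^k=\R e\oplus\R^{n-3}$. Put $\alpha(z)=e\cdot z$ and $D_i=\Omega_i\cap\R^k$, and let $\kappa$ be the reflection of $\R^k$ in $e^\perp$. The words odd and even refer to $\kappa$.

The sets $D_i$ have Lipschitz boundary. Indeed, at a point of $\partial\Omega_i\cap\R^k$, the directions in which $\Omega_i$ is locally a Lipschitz epigraph form a non-empty convex cone \cite{Rock}. This cone is invariant under the subgroup $\SO(2)$ fixing $e$. By averaging, it contains a vector of $\R^k$.

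The map $f\mapsto v=\alpha f|_{\R^k}$ is a multiple of a unitary map from invariant functions onto odd functions. By \eqref{eq:local} and polynomial continuation, $\Lambda$ corresponds to $v\mapsto\sum c_jv\circ\iota_j$, with $\iota_j\in\OO(k)$. After antisymmetrization we may write this operator as
\[
Tv=\sum_{\iota\in J}c(\iota)\,v\circ\iota,\qquad c(\kappa\iota)=c(\iota\kappa)=-c(\iota)\ne0,
\]
where $J\subset\OO(k)$ is finite and non-empty. Then $\Lambda^*$ corresponds to $T^*v=\sum c(\iota)v\circ\iota^{-1}$. As in \eqref{eq:sep}, we have $\sum c(\iota)(\phi_1\circ\iota-\phi_2)v\circ\iota=0$ for odd polynomials $v$. This also holds for even ones, since the terms $\iota$ and $\kappa\iota$ cancel. Hence
\begin{equation}\label{eq:D}
\iota D_2=D_1\quad\text{for all }\iota\in J .
\end{equation}

For odd polynomials $v,v'$ we have
\[
\alpha^2\nabla(v/\alpha)\cdot\nabla(v'/\alpha)=\nabla v\cdot\nabla v'-\partial_e(vv'/\alpha).
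\]
Insert this into the second identity in \eqref{eq:two}. The gradient terms on the two sides agree, by \eqref{eq:D}. The divergence theorem and a change of variables turn the remaining terms into
\begin{equation}\label{eq:bdry}
\int_{\partial D_2}v'\,h\,d\sigma=0,\qquad
h=\sum_{\iota\in J}c(\iota)\,(v\circ\iota)\,\gamma_\iota,\qquad
\gamma_\iota(z)=\frac{\alpha(\nu)}{\alpha(z)}-\frac{\alpha(\iota\nu)}{\alpha(\iota z)} .
\end{equation}

The fixed space of a non-trivial orthogonal symmetry of $D_2$ is $\sigma$-null. This is clear in codimension at least two. For a mirror, the outer normal would be perpendicular to the mirror at almost every boundary point in it, and yet be fixed by the reflection. So, for $\sigma$-almost every $z$, the denominators in \eqref{eq:bdry} are non-zero and the points $\iota z$, $\iota\in J$, are distinct.

The function $\alpha h$ is bounded and even, and by \eqref{eq:bdry} it is orthogonal to all even polynomials. So $h=0$ almost everywhere. For even $v$ we also have $h=0$, because $\gamma_{\kappa\iota}=\gamma_\iota$. Letting $v$ range over all monomials, we conclude that $\gamma_\iota=0$ almost everywhere, for each $\iota\in J$.

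Fix $\iota\in J$ and put $e'=\iota^{-1}e$. The equation $\gamma_\iota=0$ says that the skew-symmetric field $z\mapsto(e'\cdot z)e-(e\cdot z)e'$ is almost everywhere tangent to $\partial D_2$. So its flow preserves $D_2$. If $e'\ne\pm e$, this flow consists of all rotations in the plane of $e$ and $e'$, and one of them takes $e$ to $e'$. In all cases we obtain, composing with $\kappa$ if necessary, a map $\iota'\in\OO(k)$ with $\iota'D_2=D_1$ and $\iota'e=e$. Then $I_{\R^3}\oplus\iota'|_{\R^{n-3}}$ maps $\Omega_2$ onto $\Omega_1$. This completes the proof of Theorem \ref{thm}. \qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:path}]
Let $\mathcal A$ consist of the closed sets $A$ such that, for every finite union $I$ of compact intervals with rational endpoints, the frequency of the integers $j\ge0$ with $A\cap(j+I)=\emptyset$ exists and equals the stationary probability, for $\Omega_1$, that $Z\cap I=\emptyset$. In any domain $\Omega$ the stationary process is mixing, because $P$ has a spectral gap. By the ergodic theorem, the frequencies for $Z$ are almost surely the probabilities \eqref{eq:avoid} for $\Omega$. This remains true from any starting point, since the frequencies are shift invariant and $X_1$ has a density. The claim now follows from Theorem \ref{thm}.
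\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:robin}]
We first argue as in \cite{AEK}. A bounded operator $\Lambda$ intertwines the semigroups $P^\beta$ if and only if $\Lambda$ and $\Lambda^*$ preserve $\mathrm H^1$ and the Robin forms satisfy $\mathfrak a_\beta(\Lambda u,v)=\mathfrak a_\beta(u,\Lambda^*v)$. This identity is affine in $\beta$. So if it holds for two values, it holds for all $\beta\ge0$, and $\Lambda$ intertwines the Neumann semigroups and, in the limit, the Dirichlet semigroups.

Under either hypothesis, $\Lambda\one$ and $\Lambda^*\one$ are therefore fixed by the Neumann semigroups. Hence $\Lambda\one=c\one$ and $\Lambda^*\one=\bar c\one$, where $c\ne0$ by injectivity. Theorem \ref{thm} applies to $\Lambda/c$.
\end{proof}

\section{Isoparametric domains in dimension six and higher}

Lemma \ref{lem:lift} fails in $\R^6$. There the orbit space of Cartan's isoparametric family with four simple principal curvatures has an isometry which preserves the volume of the orbits, but is induced by no orthogonal map. It is known that such isometries preserve the spectrum on invariant functions, see \cite{AS}. We use one to construct the domains of Theorem \ref{thm:six}.

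Let $n\ge6$. Write $x=(u,v,y)\in\R^3\times\R^3\times\R^{n-6}$, and define
\[
F(x)=(|u|^2+|v|^2)^2-8\big(|u|^2|v|^2-(u\cdot v)^2\big),\qquad
N_\pm=|x|^4\pm\varepsilon F,\qquad\Omega_\pm=\{N_\pm<1\}.
\]
For small $\varepsilon>0$, the Hessians of $N_\pm$ are positive definite away from the origin. So $\Omega_\pm$ are strictly convex with real-analytic boundaries, and they tend to the unit ball as $\varepsilon\to0$.

\subsection{Proof of Theorem \ref{thm:six}: equality of the laws}
The group $G=\OO(2)\times\OO(3)$ acts on the $2\times3$ matrix with rows $u,v$, and fixes $y$. Write the singular values of this matrix as $s_1=r\cos\theta$ and $s_2=r\sin\theta$, with $0\le\theta\le\pi/4$. Then $F=r^4\cos4\theta$. The orbit space is the product of this sector with $\R^{n-6}$, with its Euclidean metric. The image of Lebesgue measure has density proportional to
\[
s_1s_2(s_1^2-s_2^2)=\tfrac14r^4\sin4\theta .
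\]
The reflection $\tau:\theta\mapsto\pi/4-\theta$ preserves the metric and this measure, and it exchanges $N_+$ and $N_-$. So $Uf=f\circ\tau$ is a unitary map between the $G$-invariant subspaces of $\mathrm L^2(\Omega_+)$ and $\mathrm L^2(\Omega_-)$, with $U\one=\one$.

On invariant Lipschitz functions, $U$ preserves the Dirichlet integral. It also preserves
\[
\int_{\partial\Omega_\pm}f^2\,d\sigma=\lim_{h\downarrow0}\frac1h\int_{\{1-h<N_\pm<1\}}f^2\,|\nabla N_\pm|\,dx .
\]
These functions are dense in the invariant subspaces of $\mathrm H^1(\Omega_\pm)$. Hence $U$ intertwines the restrictions of the semigroups $P^\beta$ to invariant functions, for all $\beta\ge0$. By \eqref{eq:FK}, the two local times have the same law.

\subsection{Proof of Theorem \ref{thm:six}: non-congruence}
Both domains are symmetric about the origin, so a congruence between them would fix the origin. It would then match the sets of boundary points farthest from the origin. For $\Omega_-$ this set is given by $y=0$ and $\theta=0$. It consists of the rank one matrices of a fixed norm, and is homeomorphic to $(S^1\times S^2)/\{\pm1\}$, whose fundamental group is infinite. For $\Omega_+$ it is given by $y=0$ and $\theta=\pi/4$. It consists of the orthogonal pairs $(u,v)$ of a fixed common length, and is homeomorphic to $\SO(3)$, whose fundamental group has order two. Hence $\Omega_+$ and $\Omega_-$ are not congruent. \qed

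\end{document}
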